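\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\g}{\mathfrak g}
\newcommand{\Q}{\mathsf Q}
\newcommand{\capa}{\operatorname{cap}}
\title{\bf Self-destructive percolation on nonamenable graphs:\\ The recovery threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In self-destructive percolation one burns the infinite clusters of Bernoulli-$p$ bond percolation and then opens each edge independently with probability $\delta$. We determine how much regrowth is needed for an infinite cluster to reappear. On every unimodular transitive nonamenable graph, and in particular on every Cayley graph of a nonamenable group, the threshold satisfies
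\[
\delta_c(p)\sim\frac{p-p_c}{1-p_c}\qquad\text{as }p\downarrow p_c .
\]
We also show that deleting the vertices of the infinite clusters raises the critical probability by $(2+o(1))(p-p_c)$. For arbitrary quasi-transitive nonamenable graphs we prove both estimates up to constants, and show that the transition in $\delta$ is sharp with susceptibility exponent $1$. The earlier theorem of Ahlberg, Sidoravicius and Tykesson gives $\delta_c(p)\to0$ in the unimodular case; the rate was known only for trees.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph. Let $\omega$ be \textbf{Bernoulli bond percolation} on $G$, a random set of \textbf{open} edges containing each edge independently with probability $p$. Its components are called \textbf{clusters}, and $p_c=p_c(G)$ is the threshold above which some of them are infinite. We call the set $U=U_p$ of vertices in infinite clusters the \textbf{burnt set}. Write $\omega\setminus U$ for the set of edges of $\omega$ with no endpoint in $U$, and let $\eta$ be an independent Bernoulli percolation with parameter $\delta$. \textbf{Self-destructive percolation} is the configuration
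\[
\xi=(\omega\setminus U)\cup\eta .
\]
The \textbf{recovery threshold} $\delta_c(p)$ is the infimum of those $\delta$ for which $\xi$ has an infinite cluster with positive probability.

Van den Berg and Brouwer \cite{BB} introduced this model as a single cycle of a forest fire in which infinite clusters burn as they form. The important regime is $p\downarrow p_c$, where the fire removes a set of vanishing density. The damage that such a set does depends strongly on the graph. (Some of the following results were proved for the site version of the model.)
\begin{enumerate}
\item On $\Z^2$, the threshold stays bounded away from zero. This was conjectured in \cite{BB} and proved by Kiss, Manolescu and Sidoravicius \cite{KMS}.
\item On $\Z^d$ with $d$ large, $\delta_c(p)\to0$, by a theorem of Ahlberg, Duminil-Copin, Kozma and Sidoravicius \cite{ADKS}.
\item On unimodular transitive nonamenable graphs, Ahlberg, Sidoravicius and Tykesson \cite{AST} used mass transport to prove that $\delta_c(p)\to0$ and $p_c(G\setminus U_p)\to p_c(G)$.
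\item On regular trees the model can be solved using branching processes, as in \cite{BB}. On the $3$-regular tree, for example, the components of $G\setminus U_p$ have mean offspring $2(1-p)/p$. Hence $p_c(G\setminus U_p)=p/(2-2p)$, which has slope $2$ at $p=1/2$.
\end{enumerate}
To our knowledge, the rate at which $\delta_c$ vanishes has been identified only on trees. The difficulty elsewhere is that $\xi$ is not a monotone function of $\omega$ and has long-range dependence, so the BK inequality does not apply to it directly. In this paper we prove that the behaviour seen on trees, including the slope $2$, holds for all nonamenable Cayley graphs.

We call $G$ \textbf{transitive} if its automorphism group has one orbit on $V$, and \textbf{quasi-transitive} if it has finitely many. Such a graph is \textbf{nonamenable} if every finite set $W\subset V$ has at least $c|W|$ boundary edges, for some $c>0$. A transitive graph is \textbf{unimodular} if it satisfies the mass-transport principle, as all Cayley graphs do; see \cite[Chapter 8]{LP}.

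Let $T_p(x,y)=\P_p(x\lr y)$, and let $p_{2\to2}$ be the supremum of those $p$ for which $T_p$ is a bounded operator on $\ell^2(V)$. Hutchcroft's conjecture \cite{HL2} that
\begin{equation}\label{eq:L2}
p_c<p_{2\to2}\quad\text{for every connected, locally finite, quasi-transitive nonamenable graph}
\end{equation}
was recently proved by OpenAI \cite{OAI}. We use only this statement from that preprint.

\subsection{Statement of results}

The critical probability of the random graph $G\setminus U_p$ is almost surely constant, by ergodicity.

\begin{thm}[The recovery threshold]\label{thm:sharp}
Let $G$ be transitive, unimodular and nonamenable. Then, as $p\downarrow p_c$,
\[
\delta_c(p)\sim\frac{p-p_c}{1-p_c}
\qquad\text{and}\qquad
p_c(G\setminus U_p)-p_c(G)\sim2(p-p_c).
\]
\end{thm}

Thus a fire at $p_c+\eps$ leaves a configuration that is subcritical by $(1+o(1))\eps$. Our second theorem needs neither transitivity nor unimodularity. We write $K_v(\xi)$ for the cluster of $v$ in $\xi$ and $|K_v(\xi)|$ for its number of vertices. The symbol $\asymp$ means equality up to positive constant factors depending only on $G$.

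\begin{thm}[Sharpness and order of magnitude]\label{thm:order}
Let $G$ be quasi-transitive and nonamenable. There is $\eps_0>0$ such that for all $p\in(p_c,p_c+\eps_0)$,
\[
\delta_c(p)\asymp p-p_c
\qquad\text{and}\qquad
p_c(G\setminus U_p)-p\asymp p-p_c,
\]
and moreover
\[
\E|K_v(\xi)|\asymp\frac1{\delta_c(p)-\delta}\qquad\text{for all }v\in V\text{ and }0\le\delta<\delta_c(p).
\]
\end{thm}

For nonunimodular graphs, even the convergence $\delta_c(p)\to0$ appears to be new.

\subsection{About the proofs and organization}

\begin{enumerate}
\item In Section~\ref{sec:decouple} we represent $\xi$ as Bernoulli percolation among independent obstacles. The main estimate shows that, up to a constant, several connections can be averaged over the obstacles as though each saw its own copy of them. This replaces the BK inequality.
\item In Section~\ref{sec:order} we combine this estimate with the methods of Aizenman and Newman \cite{AN} to show that $\delta_c\asymp1/\chi^f$, where $\chi^f=\E_p[|K_v|;|K_v|<\infty]$. Theorem~\ref{thm:order} then follows from Hutchcroft's estimates on finite clusters \cite{H1}.
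\item In Section~\ref{sec:contact} we prove that large near-critical clusters have asymptotically deterministic local statistics. Consequently, the rate at which two of them touch is a single constant $A$ times the product of their sizes.
\item In Section~\ref{sec:complete} we show that $A\delta_c\chi^f\to1$ and that $A(p-p_c)\chi^f\to1-p_c$. The constant $A$ cancels, which gives Theorem~\ref{thm:sharp}.
\end{enumerate}
Section~\ref{sec:Euclid} discusses what remains open.

\section{Decoupling the burnt set}\label{sec:decouple}

\subsection{Notation and inputs}

Throughout, $G$ is quasi-transitive and nonamenable, with maximum degree $M$. Fix $p_1\in(p_c,p_{2\to2})$ and put $T=T_{p_1}$. Let $J$ be the identity plus the adjacency matrix. We write $\|\cdot\|$ for the operator norm on $\ell^2(V)$. Every product of copies of $T$ and $J$ has finite norm, and every entry of a matrix is at most its norm. The positive constants $c,C$ may change from line to line.

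For $W\subset V$, let $\partial W$ be the set of oriented edges $e$ with $e^-\in W$ and $e^+\notin W$. We write $K_v$ for the $\omega$-cluster of $v$ and $K_v^W$ for its cluster in $\omega\setminus W$. We use three results from \cite{H1}, all valid under \eqref{eq:L2} for $p$ in a neighbourhood of $p_c$:
\begin{align}
\E_p\bigl[|K_v|^k;|K_v|<\infty\bigr]&\asymp_k|p-p_c|^{1-2k}&&(p\ne p_c,\ k\ge1),\label{eq:moments}\\
\P_p(|K_v|\ge n)&\le C\bigl(n^{-1/2}+(p-p_c)_+\bigr)&&(n\ge1),\label{eq:tail}\\
\sum_{e\in\partial W}\P_p\bigl(|K^W_{e^+}|=\infty\bigr)&\ge c(p-p_c)|W|&&(p>p_c,\ W\text{ finite}).\label{eq:Psi}
\end{align}
These are Corollary 1.4, Lemma 2.1, and the main estimate in the proof of Proposition 3.1 of that paper. In particular, $\P_p(v\in U)\asymp p-p_c$ for $p>p_c$.

To treat $p_c(G\setminus U)$ at the same time, consider the variant
\[
\xi^\circ=(\omega\cup\eta)\setminus U,
\]
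with threshold $\delta_c^\circ$. \emph{Every argument below applies to both $\xi$ and $\xi^\circ$}, and we write $\xi$ for either one. We always assume that $p+\delta\le p_1$.

\subsection{Independent obstacles}

We start with a standard form of the spatial Markov property.

\begin{lemma}\label{lem:rep}
If $\omega'$ is an independent copy of $\omega$, then $(U,\omega\setminus U)$ and $(U,\omega'\setminus U)$ have the same law.
\end{lemma}

\begin{proof}
Let $V_n\uparrow V$ be finite sets, and let $U_n$ be the set of vertices whose cluster meets $V\setminus V_n$. The event $\{U_n=W\}$ depends only on edges touching $W$, so the claim holds with $U_n$ in place of $U$. Now use $U_n\downarrow U$.
\end{proof}

We may therefore build $\xi$ from three independent ingredients: the set $U=U(\omega)$ and the configurations $\omega'$ and $\eta$. Given $U$, the edges of $\xi$ are independent. In particular,
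\begin{equation}\label{eq:pc}
p_c(G\setminus U_p)=p+(1-p)\delta_c^\circ(p).
\end{equation}

A \textbf{weight} is a nonincreasing function $w:\{0,1,\dots\}\to[0,1]$ with $w(0)=1$; we set $w(\infty)=0$. Given a weight and a value of $\delta$, define the \textbf{connection kernel} $S$ and its sums by
\[
S(x,y)=\E\bigl[w(d_\xi(x,y))\mid U\bigr],\qquad \Sigma(x)=\sum_yS(x,y),\qquad Z=\max_x\E\Sigma(x),
\]
where $d_\xi$ is graph distance in $\xi$. The kernel $S$ is symmetric and is a decreasing function of $\omega$.

Let $N\in\{0,1,\dots,\infty\}$ be an independent variable with $\P(N\ge n)=w(n)$ for finite $n$. Then $S(x,y)$ is the conditional probability, given $U$, of a $\xi$-path from $x$ to $y$ of length at most $N$. By conditioning on such variables, the BK inequality \cite{BK} can be applied to these kernels \emph{for fixed $U$}. The next proposition lets us average the resulting products over $U$.

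\begin{prop}[Decoupling]\label{prop:decouple}
Let $S_0,S_1,S_2$ be connection kernels with the same $p$, each with its own weight and its own $\delta$. For every vertex $o$ and every nonnegative matrix $B$,
\[
\sum_{x,y}B(x,y)\,\E\bigl[S_0(o,x)\Sigma_1(y)\Sigma_2(y)\bigr]\le C\,[B]\,Z_0Z_1Z_2,
\qquad [B]:=\|B\|+\sup_x\sum_yB(x,y).
\]
\end{prop}

The weight $\one_{\{0\}}$ gives the identity kernel, for which $\Sigma\equiv1$. So the factors $\Sigma_2$ and $Z_2$ may be omitted.

\begin{proof}
Put $\tau=\E S_0$, $L=TJT^2$ and $F=\sup_{y_1,y_2}\E[\Sigma_1(y_1)\Sigma_2(y_2)]$. We claim that
\begin{equation}\label{eq:trim}
\E\bigl[S_0(x,z)\Sigma_1(y_1)\Sigma_2(y_2)\bigr]\le F\Bigl[\tau(x,z)+\sum_{i=1}^2\sum_aT(x,a)L(a,y_i)(J\tau)(a,z)\Bigr].
\end{equation}
Build $\xi_0,\xi_1,\xi_2$ from one configuration $\omega$ and independent triples $(\omega_i',\eta_i,N_i)$. Then $\E[S_0(x,z)S_1(y_1,z_1)S_2(y_2,z_2)]$ is the probability that there are simple paths $\gamma_i\subset\xi_i$ of length at most $N_i$, where $\gamma_0$ runs from $x$ to $z$ and $\gamma_i$ runs from $y_i$ to $z_i$ for $i=1,2$.

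The presence of a path in $\xi_i$ is witnessed by its open $\omega'_i$- and $\eta_i$-edges, together with the $\omega$-closed boundary edges of the finite $\omega$-clusters that it visits. Call two vertices \emph{linked} if their $\omega$-clusters are equal or adjacent. The event that $a$ and $b$ are linked is witnessed by $\omega$-\emph{open} edges, and has probability at most $(TJT)(a,b)$. We now apply Reimer's inequality \cite{R}, conditionally on the $N_i$. All the witnesses used are finite.

Suppose first that no vertex of $\gamma_0$ is linked to a vertex of $\gamma_1\cup\gamma_2$. Then the witness for $\gamma_0$ is disjoint from the witness for the pair $\gamma_1,\gamma_2$. After summing over $z_1,z_2$, this case contributes at most $F\tau(x,z)$.

Otherwise, let $a$ be the last vertex of $\gamma_0$ that is so linked, say to $b\in\gamma_i$. Let $a'$ be the next vertex of $\gamma_0$, or $a'=a$ if $a=z$. The following five events occur disjointly:
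\begin{itemize}
\item $x\lr a$ in $\omega_0'\cup\eta_0$;
\item $y_i\lr b$ in $\omega_i'\cup\eta_i$;
\item $a$ and $b$ are linked;
\item $a'$ is joined to $z$ by a $\xi_0$-path of length at most $N_0$;
\item the two required connections in $\xi_1$ and $\xi_2$ both hold, with $y_i$ replaced by $b$.
\end{itemize}
Indeed, the first two use no coordinates of $\omega$, and the third uses only open ones. The closed $\omega$-edges used by the last two are different, by the choice of $a$. Summing the product of the five probabilities over $z_1,z_2,a,a',b$ and $i$ proves \eqref{eq:trim}.

Apply \eqref{eq:trim} to the triple consisting of $S_1$, $S_2$ and the identity kernel, and sum over $z$. Since $TL$ has bounded entries, this gives $F\le CZ_1Z_2$.

Finally, take $z=o$ and $y_1=y_2=y$ in \eqref{eq:trim}, multiply by $B(x,y)$, and sum. The first term gives at most $F[B]Z_0$. The remaining terms give
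\[
2F\sum_a(TBL^{\mathsf T})(a,a)\,(J\tau)(a,o)\le CF\|B\|Z_0.\qedhere
\]
\end{proof}

\section{Sharpness and the order of the threshold}\label{sec:order}

Fix $p>p_c$ close to $p_c$. Write $Z(\delta,s)$ for the value of $Z$ with the weight $w(n)=s^n$, and put
\[
X(\delta)=Z(\delta,1)=\max_v\E|K_v(\xi)|.
\]
For a path $\pi$, let $\mathcal G_\pi$ be the event that $\pi$ avoids $U$. If $\pi$ joins $x$ to $y$, then Harris's inequality gives $\Sigma(x)\ge(sp)^{|\pi|}\one(\mathcal G_\pi)\Sigma(y)$. A second use of Harris's inequality, together with quasi-transitivity, gives
\begin{equation}\label{eq:orbits}
\E\Sigma(x)\ge cZ(\delta,s)\qquad(x\in V,\ 1/2\le s\le1).
\end{equation}

\begin{lemma}\label{lem:up}
If $0\le t\le c/X(\delta)$, then $X(\delta+t)\le2X(\delta)$.
\end{lemma}

\begin{proof}
We pass from $\delta$ to $\delta+t$ by adding independent edges to $\eta$ with probability $t/(1-\delta)$. Let $S$ be the kernel at $\delta$ with weight $1$, and let $S'$ be the kernel at $\delta+t$ with weight $\one_{[0,n]}$. Splitting a path at its first added edge gives $S'\le S+Ct\,SJS'$. By Proposition~\ref{prop:decouple},
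\[
Z'\le X(\delta)+Ct\,X(\delta)Z'.
\]
Since $Z'<\infty$, we may rearrange and let $n\to\infty$.
\end{proof}

The next lemma adapts the triangle argument of \cite{AN}. A random walk supplies the small factor.

\begin{lemma}\label{lem:down}
If $1/2\le s<1$ and $Z(\delta,s)>C/t$, then $Z(\delta+t,s)=\infty$.
\end{lemma}

\begin{proof}
Suppose that $Z(\delta+t,s)<\infty$. Fix $o$ and put $H(\xi)=\sum_xs^{d_\xi(o,x)}$. We show that, at each parameter in $[\delta,\delta+t)$, the lower right derivative of $\E H$ is at least $cZ^2\ge c(\E H)^2$. Since $\E H$ is monotone, integration then gives $Z(\delta,s)\le1/(ct)$.

By increasing the parameter on finitely many edges only, we see that this derivative is at least $\sum_eI_e$, where
\[
I_e=\E\bigl[H(\xi\cup\{e\})-H(\xi);\ e\text{ avoids }U\bigr].
\]
Let $\pi$ be a walk of length $D$ from $u$ to $v$, and open its edges one at a time. On $\mathcal G_\pi$, each intermediate configuration has conditional density at most $p_c^{-D}$ with respect to $\xi$. Hence
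\begin{equation}\label{eq:surgery}
Dp_c^{-D}\sum_{e\in\pi}I_e\ge\E\bigl[H(\xi\cup\pi)-H(\xi);\mathcal G_\pi\bigr]
\ge2^{-D}\sum_x\E\bigl[s^{d_\xi(o,u)+d_\xi(v,x)};\ u\not\lr v,\ \mathcal G_\pi\bigr].
\end{equation}
Given $U$ and $K_u(\xi)$, the BK inequality shows that the expectation of $s^{d_\xi(v,x)}\one(u\not\lr v)$ is at least
\[
S(v,x)-\sum_{b\in K_u(\xi)}T(v,b)S(b,x).
\]
It also gives
\[
\E\bigl[s^{d_\xi(o,u)}\one(b\in K_u(\xi))\mid U\bigr]\le\sum_aS(o,a)T(a,u)T(a,b).
\]
The last sum in \eqref{eq:surgery} is therefore at least
\begin{equation}\label{eq:two}
\E\bigl[\one(\mathcal G_\pi)S(o,u)\Sigma(v)\bigr]-\sum_{a,b}T(a,u)T(v,b)T(a,b)\,\E\bigl[S(o,a)\Sigma(b)\bigr].
\end{equation}

Now average over $\pi$ with respect to simple random walk started at $u$, with transition matrix $P$, and sum over $u$. By Harris's inequality and \eqref{eq:orbits}, the first term of \eqref{eq:two} contributes at least $cZ^2\min_\pi\P(\mathcal G_\pi)$. By Proposition~\ref{prop:decouple}, the second contributes at most $C[B]Z^2$, where
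\[
B(a,b)=T(a,b)\,(TP^DT)(a,b).
\]
The row sums of $B$ are diagonal entries of $TP^DT^2$, and $B\le\|TP^DT\|\,T$ entrywise. Thus $[B]\le C\|P^D\|$, which tends to zero as $D\to\infty$ by nonamenability \cite[Chapter 6]{LP}.

Fix $D$ large, and then take $p$ so close to $p_c$ that $\P(\mathcal G_\pi)\ge1/2$. Each edge lies on boundedly many walks of length $D$, so $\sum_eI_e\ge cZ^2$.
\end{proof}

We pass from exponential growth to survival by a discounted second moment argument, similar to those used for Bernoulli percolation in \cite{H2}.

\begin{lemma}\label{lem:survive}
If $Z(\delta,s)=\infty$ for some $s<1$, then $\xi$ has an infinite cluster with positive probability.
\end{lemma}

\begin{proof}
We have $Z(\delta,s)<\infty$ when $s<1/M$. By squaring $s$ repeatedly, we may assume that $Z(\delta,s^2)<\infty=Z(\delta,s)$. Let $S_0$ be the kernel with weight $s^{2j}$. Define $\Sigma_n$ and $Z_n$ using the weight $w_n(j)=s^j\one(j\le n)$, and put $H_n=\sum_xw_n(d_\xi(o,x))$.

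Two paths from $o$ in a breadth-first spanning tree split into three edge-disjoint segments, and $w_n(j+k)w_n(j+l)\le s^{2j}w_n(k)w_n(l)$. The BK inequality and Proposition~\ref{prop:decouple} give
\[
\E H_n^2\le\sum_a\E\bigl[S_0(o,a)\Sigma_n(a)^2\bigr]\le CZ(\delta,s^2)Z_n^2.
\]
Choose $o$ so that $\E H_n=Z_n$ for infinitely many $n$. For these $n$, the Paley--Zygmund inequality bounds $\P(|K_o(\xi)|\ge Z_n/2)$ away from zero. Since $Z_n\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If $X(\delta)>C/t$, then $Z(\delta,s)>C/t$ for some $s\in[1/2,1)$, by monotone convergence. The three lemmas therefore give
\[
\delta+\frac c{X(\delta)}\le\delta_c\le\delta+\frac C{X(\delta)}
\qquad\text{whenever }\delta=0\text{ or }\delta<\delta_c .
\]
By \eqref{eq:moments} we have $X(0)\asymp(p-p_c)^{-1}$. All the parameters used here are thus $O(p-p_c)$, and so lie in the permitted range. The theorem follows, using \eqref{eq:orbits} and \eqref{eq:pc}.
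\end{proof}

\section{Contacts with large clusters}\label{sec:contact}

From now on $G$ is transitive and unimodular. We fix a vertex $o$ and write $K=K_o$. This section concerns Bernoulli percolation only. All parameters are coupled by independent uniform labels on the edges.

\subsection{Setting up}

We let $\eps\downarrow0$ and consider $p$ in a \textbf{window} $|p-p_c|\le t_0\eps$. Here $t_0$ is arbitrary but fixed, and constants may depend on it.

As in \cite{AB}, colour each vertex green independently with probability $1-e^{-h\eps^2}$, where $h=1$ unless we say otherwise. Write $v\lr\g$ if the cluster of $v$ is infinite or contains a green vertex. Put $\ell(W)=1-e^{-\eps^2|W|}$. By \eqref{eq:tail} and the BK inequality, for every set $W$ and all $y\notin W$ and $z$,
\begin{equation}\label{eq:tree}
\E_p\ell(K_y^W)\le C\eps,\qquad \E_p\bigl[\ell(K_y^W);\ z\in K_y^W\bigr]\le C\eps\,T^2(y,z).
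\end{equation}

For finite $W$ and fixed $h\ge0$, let $Y_W$ be the number of $e\in\partial W$ such that $e^+\lr\g$ off $W$. Two such connections either occur disjointly or occur in the same cluster. Hence
\begin{equation}\label{eq:var}
\operatorname{Var}(Y_W)\le C\eps\langle\one_W,JT^2J\one_W\rangle\le C\eps|W|.
\end{equation}

Let $\Lambda_D(v)$ be the ball of radius $D$ about $v$ in $G$. The \textbf{trace} at $v$ is the subgraph $K_v\cap\Lambda_D(v)$. For $p'\le p$ we have
\begin{equation}\label{eq:stable}
\E\bigl[\ell(K);\ \text{the traces at }o\text{ for }p\text{ and }p'\text{ differ}\bigr]\le C_D(p-p')\eps,
\end{equation}
where $K$ is the cluster at parameter $p$. To see this, condition on the configuration at $p$, and choose an open geodesic from $o$ to each $z\in K\cap\Lambda_D(o)$. The traces agree unless an edge of the ball or of one of these geodesics is removed, and each edge is removed with probability $(p-p')/p$. Marking a vertex on the geodesic and applying the BK inequality gives
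\[
\E_p\bigl[\ell(K)\,d_\omega(o,z);\ z\in K\bigr]\le C\eps T^3(o,z),
\]
and \eqref{eq:stable} follows.

\subsection{Local statistics}

A \textbf{cluster functional} is a measurable, automorphism-invariant function of a connected subgraph of $G$. The constants $\bar f$ below describe a version of Kesten's incipient infinite cluster \cite{K}.

\begin{prop}\label{prop:LLN}
For every $D$ and every function $f$ of the trace at $o$, there is a constant $\bar f$ such that
\[
\E_p\bigl[(f-\bar f)\phi(K)\bigr]=o(\eps),
\]
uniformly over $p$ in a window and over cluster functionals with $|\phi|\le\ell$.
\end{prop}

We may assume that $0\le f\le1$. By averaging, we may also assume that $f$ is invariant under the stabilizer of $o$. It then defines a value $f(v,K)$ at each $v\in K$. For finite $K$, let $r(K)$ be the average of these values, and put
\[
\Delta(\rho)=\min_{a\in[0,1]}\rho\,\E_{p_c-\rho}\bigl[|K|\,|r(K)-a|\bigr].
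\]

\begin{lemma}\label{lem:Delta}
We have $\liminf_{\rho\downarrow0}\Delta(\rho)=0$.
\end{lemma}

\begin{proof}
Suppose instead that $\Delta(\rho)\ge c$ for all small $\rho$. We show that clusters with different values of $r$ then merge at every scale, and that this uses up more variance than is available.

\medskip\noindent\emph{Step 1: unlike clusters are often adjacent.}
Work at parameter $p_c-\rho$, and call a cluster \emph{medium} if its size lies in $[b^{-1}\rho^{-2},b\rho^{-2}]$. By \eqref{eq:moments} and \eqref{eq:tail}, other clusters contribute at most $Cb^{-1/2}$ to the expression defining $\Delta$. For a large fixed $b$, it follows that
\[
\E\bigl[|r(K)-a|;\ K\text{ medium}\bigr]\ge c\rho\qquad\text{for all }a\in[0,1].
\]
In particular $\P(K\text{ medium})\asymp\rho$. Thus, if $K_o$ and $K_v$ are sampled independently,
\begin{equation}\label{eq:unlike}
\E\bigl[|r(K_o)-r(K_v)|;\ \text{both medium}\bigr]\ge c\rho^2.
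\end{equation}

By \eqref{eq:tree} with $\eps=\rho$, the probability that these independent clusters are both medium and either intersect or are adjacent is at most $C\rho^2(T^2JT^2)(o,v)$. This matrix entry is square summable in $v$, so we can fix $v$ for which it is as small as we like. On pairs of clusters that are disjoint and not adjacent, the independent law agrees with the joint law in a single configuration. Hence \eqref{eq:unlike} also holds in a single configuration, on the event $K_o\ne K_v$.

Fix a path $\pi$ from $o$ to $v$. By the BK inequality and \eqref{eq:tail}, the event that a third cluster meeting $\pi$ has size at least $1/\rho$ contributes $O(\rho^{5/2})$. Off this event, choose a segment of $\pi$ from $K_o$ to $K_v$ whose interior avoids both, and open all of its edges except the last.

This changes probabilities by a bounded factor and makes the two clusters adjacent. It adds $O(1/\rho)$ vertices to $K_o$, and so changes $r(K_o)$ by $O(\rho)$. Replacing $b$ by $2b$, and using transitivity and Cauchy--Schwarz, we obtain
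\begin{equation}\label{eq:adjacent}
\sum_{y\sim o}\E_{p_c-\rho}\bigl[(r(K_o)-r(K_y))^2;\ K_o\ne K_y,\ \text{both medium}\bigr]\ge c\rho^2.
\end{equation}

\medskip\noindent\emph{Step 2: the total cost of mergers is bounded.}
Fix $R>1$ and put $p=p_c+\eps$. As the parameter increases from $p_c-R\eps$ to $p_c-\eps$, clusters merge in pairs. A merger of $K',K''$ at parameter $p_c-\rho$ is given the \emph{cost}
\[
\frac{|K'||K''|}{|K'|+|K''|}\bigl(r(K')-r(K'')\bigr)^2
\]
if both clusters are medium for this $\rho$, and cost zero otherwise.

Let $\mathcal K$ be the cluster of $o$ at $p_c-\eps$. Define $\hat r$ in the same way as $r$, but using the traces at parameter $p$. With $\hat r$ in place of $r$, the displayed quantity is exactly the decrease in $\sum_{K'}|K'|\hat r(K')^2$ caused by the merger. Its sum over all mergers inside $\mathcal K$ is therefore at most $|\mathcal K|$.

Call a vertex \emph{unstable} if its traces at $p_c-R\eps$ and at $p$ differ. Then $|K'|(r(K')-\hat r(K'))^2$ is at most the number of unstable vertices in $K'$. Each vertex takes part in at most $b^2R^2+1$ mergers of nonzero cost. So the total cost inside $\mathcal K$ is at most
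\[
3|\mathcal K|+C_R\,\#\{\text{unstable vertices of }\mathcal K\}.
\]
Multiply by $\one(o\in U_p)/|\mathcal K|$ and take expectations. Mass transport and \eqref{eq:stable} give
\begin{equation}\label{eq:budget}
\sum_{y\sim o}\int_\eps^{R\eps}\E\bigl[\operatorname{cost}(oy)\,\one(o\in U_p)\mid oy\text{ has label }p_c-\rho\bigr]\,d\rho\le C\eps+C_R\eps^2,
\end{equation}
where $C$ does not depend on $R$.

\medskip\noindent\emph{Step 3: every scale contributes.}
Condition on this label and on two medium clusters merged by $oy$, and let $W$ be their union. Define $Y=Y_W$ at parameter $p$ with $h=0$. By \eqref{eq:tail} and \eqref{eq:Psi}, we have $\E Y\asymp\eps|W|$.

Each edge of $\partial W$ is open at $p$ with conditional probability at least $\rho$. Take $a=c'\rho$ with $c'>0$ small. By \eqref{eq:var}, the conditional probability that $o\in U_p$ is at least
\[
a\E Y-\tfrac12a^2\E Y^2\ge a\eps|W|\bigl(c-Ca-Ca\eps|W|\bigr)\ge c\eps/\rho,
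\]
since $|W|\asymp\rho^{-2}$ and $\eps\le\rho$. By \eqref{eq:adjacent}, the left side of \eqref{eq:budget} is thus at least $c\eps\log R$, with $c$ independent of $R$. Taking $R$ large and then $\eps$ small gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LLN}]
Fix a small $\rho$, let $a_\rho$ attain the minimum in $\Delta(\rho)$, and let $K'$ be the cluster of $o$ at $p_c-\rho$. For small $\eps$, \eqref{eq:stable} and mass transport give
\[
\E_p\bigl[(f-a_\rho)\phi(K)\bigr]=\E\bigl[(r(K')-a_\rho)\phi(K)\bigr]+O(\rho\eps).
\]
A union bound over $K'$ and its boundary gives $\E[\ell(K)\mid K']\le(\eps^2+C\rho\eps)|K'|$. The right side above is therefore $O((\Delta(\rho)+\rho)\eps)$. Choose a sequence $\rho\downarrow0$ along which $\Delta(\rho)\to0$ and $a_\rho$ converges, and let $\bar f$ be the limit.
\end{proof}

\subsection{The contact constant}

Call a family of cluster functionals $\phi=\phi_\eps$ \textbf{admissible} if there is a constant $C_\phi$ such that
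\[
|\phi(K)|\le C_\phi\ell(K)\qquad\text{and}\qquad|\phi(K)-\phi(K')|\le C_\phi\ell(K\setminus K')
\]
whenever $K'$ is a connected induced subgraph of $K$. Here $K\setminus K'$ denotes the difference of the vertex sets.

For $e\in\partial W$, let $\mathcal L_D(e,W)$ be the event that $K^W_{e^+}$ reaches distance $D$ from $e^+$ in $G$. This event is determined by the trace at $e^+$. Let $\alpha_D(e,W)\in[0,1]$ be the constant that Proposition~\ref{prop:LLN} assigns to its indicator. It depends on $W$ only through $W\cap\Lambda_D(e^+)$.

\begin{lemma}\label{lem:contact}
There are numbers $\alpha(e,W)$, and a sequence $\kappa_D\to0$, such that every finite $W$ satisfies
\begin{equation}\label{eq:local}
\sum_{e\in\partial W}|\alpha(e,W)-\alpha_D(e,W)|\le C\kappa_D|W|.
\end{equation}
Moreover, for admissible $\phi$ and $p$ in a window, uniformly in $W$,
\begin{equation}\label{eq:contact}
\sum_{e\in\partial W}\bigl|\E_p\phi(K^W_{e^+})-\alpha(e,W)\E_p\phi(K)\bigr|=o(\eps)|W|.
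\end{equation}
\end{lemma}

\begin{proof}
Write $y=e^+$ and $\mathcal L=\mathcal L_D(e,W)$. Off $\mathcal L$ we have $|\phi(K_y^W)|\le C_D\eps^2$.

Suppose that $\mathcal L$ holds and that $K_y\setminus K_y^W$ contains a green vertex. Take a simple open path from $y$ to this vertex, and let $z$ be its last vertex in $W$. The rest of the path avoids $K_y^W$. So $\{z\lr\g\}$ occurs disjointly from $\{y\lr z,\ |K_y|\ge D\}$. Writing $\Gamma_D(y,z)$ for the probability of the latter event, we get
\[
\E_p\bigl|\phi(K_y^W)-\phi(K_y)\one(\mathcal L)\bigr|\le C_D\eps^2+C\eps\sum_{z\in W}\Gamma_D(y,z).
\]
If $y$ and $z$ are at distance greater than $n$, any path between them can be split at $n$ different vertices, so $T(y,z)\le T^2(y,z)/n$ by the BK inequality. Together with \eqref{eq:tail}, this gives
\[
\|\Gamma_D\|\le C/n+C|\Lambda_n|(D^{-1/2}+t_0\eps)\qquad\text{for every }n.
\]
Hence $\limsup_{\eps\to0}\|\Gamma_D\|\le\kappa_D$ for some sequence $\kappa_D\to0$.

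For fixed $D$ there are only finitely many events $\mathcal L$ up to automorphism. Proposition~\ref{prop:LLN} therefore yields
\begin{equation}\label{eq:contactD}
\sum_{e\in\partial W}\bigl|\E_p\phi(K^W_{e^+})-\alpha_D(e,W)\E_p\phi(K)\bigr|\le(C\kappa_D+o(1))\,\eps|W|.
\end{equation}
Apply this for two values $D,D'$, with $\phi=\ell$ and $p=p_c+\eps$, so that $\E_p\phi(K)\ge c\eps$. Letting $\eps\to0$ gives
\[
\sum_{e\in\partial W}|\alpha_D(e,W)-\alpha_{D'}(e,W)|\le C(\kappa_D+\kappa_{D'})|W|.
\]
So $\alpha=\lim_D\alpha_D$ exists and satisfies \eqref{eq:local}. Then \eqref{eq:contact} follows from \eqref{eq:contactD}.
\end{proof}

Put $\capa(W)=\sum_{e\in\partial W}\alpha(e,W)$, and define $\capa_D$ similarly using $\alpha_D$. Then $\capa_D(K)$ is the sum over $v\in K$ of a function of the trace of radius $D+1$ at $v$. Let $A_D\in[0,M]$ be the constant that Proposition~\ref{prop:LLN} assigns to this function.

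Apply that proposition with
\[
\phi(K)=\ell(K)\operatorname{sgn}\bigl(\capa_D(K)-A_D|K|\bigr)
\]
on finite clusters and $\phi=0$ on infinite ones. By mass transport,
\[
\E_p\Bigl[\ell(K)\,\Bigl|\frac{\capa_D(K)}{|K|}-A_D\Bigr|;\ |K|<\infty\Bigr]=o(\eps).
\]
Let $A$ be a subsequential limit of $A_D$. We now use \eqref{eq:local}, and discard clusters much larger than $\eps^{-2}$ using \eqref{eq:moments}. For every fixed $t\ne0$, we conclude that
\begin{equation}\label{eq:A}
\E_{p_c+t\eps}\bigl[\,\bigl|\capa(K)-A|K|\bigr|;\ |K|<\infty\bigr]=o(1/\eps).
\end{equation}

\section{Completing the proof}\label{sec:complete}

\subsection{The mean size of a finite cluster}

We first express $\chi^f$ in terms of $A$. The last step of the proof is the classical duality computation for nearly critical branching processes.

\begin{lemma}\label{lem:chif}
We have $A>0$, and $A\eps\,\chi^f(p_c+\eps)\to1-p_c$ as $\eps\downarrow0$.
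\end{lemma}

\begin{proof}
Put $A'=A/(1-p_c)$. For $h>0$ let
\[
m_\eps(t,h)=\eps^{-1}\E_{p_c+t\eps}\bigl[1-e^{-h\eps^2|K|}\bigr],
\]
and extend this to $h=0$ by continuity. For $t\ne0$, \eqref{eq:moments} bounds the $k$th derivative in $h$ by $C_k|t|^{1-2k}$. So every sequence $\eps\downarrow0$ has a subsequence along which, for each rational $t\neq0$, the function $m_\eps(t,\cdot)$ converges with all its derivatives, locally uniformly on $[0,\infty)$. Call the limit $m(t,\cdot)$. It suffices to prove that $A'\partial_hm(1,0)=1$.

Fix an integer $R\ge2$ and put $\Phi=m(-R,\cdot)$. We claim that
\begin{equation}\label{eq:state}
m(t,h)=\Phi\bigl(h+A'(R+t)m(t,h)\bigr)\qquad(t>0\text{ rational},\ h\ge0).
\end{equation}
By continuity we may take $h>0$. Let $K$ be the cluster at $p_c-R\eps$, and define $Y_K$ at parameter $p_c+t\eps$ with this value of $h$. Conditioning on $K$ and on everything outside it gives
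\[
1-\eps m_\eps(t,h)=\E\bigl[e^{-h\eps^2|K|-aY_K}\bigr],
\qquad a=\log\frac{1-p_c+R\eps}{1-p_c-t\eps}\sim\frac{(R+t)\eps}{1-p_c}.
\]
By \eqref{eq:moments} and \eqref{eq:tail}, we have $\E|K|^{1/2}=O(\log(1/\eps))$. Thus \eqref{eq:var} implies that
\[
a\,\E\bigl|Y_K-\E[Y_K\mid K]\bigr|=o(\eps).
\]
By Lemma~\ref{lem:contact}, $\E[Y_K\mid K]=\eps m_\eps(t,h)\capa(K)+o(\eps)|K|$. Combining these estimates with \eqref{eq:A} gives
\[
\E\bigl|aY_K-A'(R+t)m(t,h)\,\eps^2|K|\bigr|=o(\eps),
\]
which proves \eqref{eq:state}.

We have $\Phi(0)=0$ and $m(t,0)\asymp t$ for $t>0$, so \eqref{eq:state} forces $A'>0$. Setting $h=0$ and letting $t\downarrow0$ gives $\Phi'(0)=1/(A'R)$.

Now put $x=A'(R+1)m(1,0)=O(R)$, so that $\Phi(x)/x=1/(A'(R+1))$. Since $|\Phi'''|\le CR^{-5}$, the trapezoid rule gives
\[
\Phi'(x)=\frac{2\Phi(x)}x-\Phi'(0)+O(R^{-3})=\frac{R-1}{A'R(R+1)}+O(R^{-3}).
\]
Differentiating \eqref{eq:state} in $h$ at $(t,h)=(1,0)$, we obtain
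\[
\frac1{\partial_hm(1,0)}=\frac1{\Phi'(x)}-A'(R+1)=A'+O(1/R).
\]
Let $R\to\infty$.
\end{proof}

\subsection{Chains of finite clusters}

\begin{prop}\label{prop:chains}
Let $p=p_c+\eps$ with $\eps\downarrow0$ along a sequence. Suppose that $\delta=\delta(\eps)$ satisfies $A\delta\chi^f\to\lambda\in(0,\infty)$ and $X(\delta)=O(1/\eps)$. Then $\lambda<1$ and
\[
X(\delta)/\chi^f\to1/(1-\lambda).
\]
\end{prop}

\begin{proof}
Note that $\delta\asymp\eps$. We use the original construction of $\xi$ from $\omega$ and $\eta$. A \emph{chain} of length $k$ is a sequence $(K_0,e_1,K_1,\dots,e_k,K_k)$ in which the $K_i$ are distinct finite $\omega$-clusters, $o\in K_0$, and $e_i\in\eta$ leads from $K_{i-1}$ to $K_i$. Put $W_k=K_0\cup\dots\cup K_k$.

Fix a Lipschitz function $\sigma:[0,\infty]\to[0,1]$ with compact support in $(0,\infty)$. Write $\sigma(K)=\sigma(\eps^2|K|)$ and $\chi_\sigma=\E_p[|K|\sigma(K);|K|<\infty]$. Let $\Q_k(F)$ be the expected sum of $F\prod_i\sigma(K_i)$ over all chains of length $k$.

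To pass from $\Q_k$ to $\Q_{k+1}$, we sum over $e\in\partial K_k\cap\partial W_k$, sample $K_{k+1}$ as a fresh copy of $K_{e^+}^{W_k}$, and multiply by $\delta\sigma(K_{k+1})$. All clusters involved have size of order $\eps^{-2}$. By \eqref{eq:tree}, each step therefore has total mass $O(1)$, and $\Q_k(1)=O(\eps)$. In Steps 1 and 2, constants may depend on $k$ and $\sigma$.

\medskip\noindent\emph{Step 1: counting chains.}
Let $B$ be a nonnegative matrix of finite norm. By \eqref{eq:tree}, for every $W$ with $|W|=O(\eps^{-2})$,
\[
\delta\sum_{e\in\partial W}\E_p\bigl[\sigma(K_{e^+}^W)\langle\one_{K_{e^+}^W},B\one_W\rangle\bigr]
\le C\delta\eps\langle\one_W,JT^2B\one_W\rangle=O(1).
\]
Hence
\begin{equation}\label{eq:apart}
\Q_k\bigl(\langle\one_{K_j},B\one_{W_{j-1}}\rangle\bigr)=O(\eps)\qquad(1\le j\le k).
\end{equation}

Next, the functional $\eps^2\sigma(K)\bigl|\capa_D(K)-A|K|\bigr|$ is admissible. By \eqref{eq:local} and \eqref{eq:A}, its expectation is at most $(C\kappa_D+o(1))\eps$. Apply Lemma~\ref{lem:contact} to this functional at the last step of the chain, let $\eps\to0$, and then let $D\to\infty$. This gives
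\begin{equation}\label{eq:typical}
\Q_k\bigl(\bigl|\capa(K_k)-A|K_k|\bigr|\bigr)=o(1/\eps).
\end{equation}

Finally, Lemma~\ref{lem:contact} applied to the admissible functional $\eps^2|K|\sigma(K)$ gives
\[
\Q_{k+1}(|K_{k+1}|)=\delta\chi_\sigma\,\Q_k\Bigl(\sum_{e\in\partial K_k\cap\partial W_k}\alpha(e,W_k)\Bigr)+o(1/\eps).
\]
By \eqref{eq:local} and the locality of $\alpha_D$, the inner sum differs from $\capa(K_k)$ by at most
\[
C\kappa_D|W_k|+M\langle\one_{K_k},J^{D+1}\one_{W_{k-1}}\rangle,
\]
where $W_{-1}=\emptyset$. By \eqref{eq:apart} and \eqref{eq:typical}, we may therefore replace that sum by $A|K_k|$. Induction on $k$ yields
\begin{equation}\label{eq:count}
\Q_k(|K_k|)=\chi_\sigma(A\delta\chi_\sigma)^k+o(1/\eps).
\end{equation}

\medskip\noindent\emph{Step 2: the lower bound.}
Suppose that the last cluster of a chain is also the last cluster of another chain. Then two different clusters of the first chain are joined by a path in $\omega\cup\eta$ that uses none of the $e_i$ and has its interior outside $W_k$. The first edge of this path lies in $\eta$. Given the first chain, this has probability at most
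\[
C\delta\sum_{j=1}^k\langle\one_{K_j},JTJ\one_{W_{j-1}}\rangle.
\]
By \eqref{eq:apart}, such chains contribute only $O(1)$ to $\Q_k(|K_k|)$. The remaining chains end in disjoint subsets of $K_o(\xi)$. Thus, for each fixed $n$,
\[
X(\delta)\ge\sum_{k\le n}\Q_k(|K_k|)-O(1).
\]
By \eqref{eq:moments} and \eqref{eq:tail}, we can choose $\sigma$ so that $\chi_\sigma/\chi^f$ is as close to $1$ as we like, uniformly in $\eps$. So \eqref{eq:count} gives $\liminf X(\delta)/\chi^f\ge\sum_{k\ge0}\lambda^k$. In particular, $\lambda<1$.

\medskip\noindent\emph{Step 3: the upper bound.}
Write $X=X(\delta)$ and fix $n,b,\kappa>0$. For each $x\in K_o(\xi)$, choose a simple $\xi$-path from $o$ to $x$. We bound the expected number of vertices $x$ in four exceptional classes. The first three bounds use the BK inequality given $U$, followed by Proposition~\ref{prop:decouple}.
\begin{enumerate}
\item[(a)] $|K_o(\xi)|>b\eps^{-2}$. The tree-graph bound gives $\E|K_o(\xi)|^2\le CX^3$, so this class contributes at most $CX^3\eps^2/b=O(1/(b\eps))$.
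\item[(b)] The path has more than $n$ edges of $\eta$. It can be split at any one of them, so this class contributes at most $C\delta X^2/n=O(1/(n\eps))$.
\item[(c)] The path meets $U$. Then it is trivial, or begins or ends with an edge of $\eta$, or contains two consecutive edges of $\eta$. This class contributes at most $1+C\delta X+C\delta^2X^2=O(1)$.
\end{enumerate}
Every other $x$ lies in the last cluster of a chain of length at most $n$, all of whose clusters have size at most $b\eps^{-2}$.
\begin{enumerate}
\item[(d)] One of these clusters has size at most $\kappa\eps^{-2}$. For every $W$, \eqref{eq:tail} gives $\E_p[|K_y^W|;|K_y^W|\le u]\le C(\sqrt u+\eps u)$. Applying this successively along the chain bounds the contribution by $C_{n,b}\sqrt\kappa/\eps$, for $\kappa\le1$.
\end{enumerate}
If $\sigma=1$ on $[\kappa,b]$, all remaining vertices are counted in $\sum_{k\le n}\Q_k(|K_k|)$. By \eqref{eq:count},
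\[
\limsup\frac X{\chi^f}\le\frac1{1-\lambda}+\frac Cb+\frac Cn+C_{n,b}\sqrt\kappa .
\]
Let $\kappa\to0$, and then let $n,b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By the proof of Theorem~\ref{thm:order}, the quantity $A\delta_c\chi^f$ stays in a compact subset of $(0,\infty)$ as $p\downarrow p_c$. Let $\lambda_c$ be any subsequential limit.

Fix $u\in(0,1)$ and take $\delta=(1-u)\delta_c$. The same proof gives $X(\delta)/\chi^f\asymp1/u$, with constants independent of $u$. Proposition~\ref{prop:chains} then implies that
\[
0<1-(1-u)\lambda_c\le Cu .
\]
Letting $u\downarrow0$ shows that $\lambda_c=1$. By Lemma~\ref{lem:chif},
\[
\delta_c(p)\sim\frac1{A\chi^f(p)}\sim\frac{p-p_c}{1-p_c}.
\]
The same holds for $\delta_c^\circ$, so \eqref{eq:pc} gives the second assertion.
\end{proof}

\section{Perspectives on the Euclidean case}\label{sec:Euclid}

We expect Theorem~\ref{thm:sharp} to hold on $\Z^d$ for $d>6$, but we have not proved this, even up to constants. There are two main obstacles.
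\begin{enumerate}
\item In Proposition~\ref{prop:decouple} we discard the obstacles along initial segments of paths, and bound those segments by a supercritical two-point function. On $\Z^d$ this function does not decay. One would need to retain the obstacles within the diagrams.
\item Lemma~\ref{lem:survive} detects survival through exponential growth, which is impossible on $\Z^d$. It would have to be replaced by a renormalization at the scale of the correlation length.
\end{enumerate}
We also leave open the constant for nonunimodular or non-transitive graphs, for which Theorem~\ref{thm:order} gives the order of magnitude. Unimodularity enters only through the mass transports of Section~\ref{sec:contact}.

\section*{Glossary of notation}
\begin{tabular}{ll}
$U$; $\xi,\xi^\circ$ & The burnt set; the models with and without regrowth at burnt vertices.\\
$T$; $J$ & The two-point matrix at $p_1$; the identity plus the adjacency matrix.\\
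$K_v^W$ & The Bernoulli cluster of $v$ after deleting $W$.\\
$S,\Sigma,Z$ & A connection kernel, its row sum, and the largest expected row sum.\\
$X$; $\chi^f$ & The mean cluster size in $\xi$; the truncated mean cluster size in $\omega$.\\
$\ell(K)$ & The quantity $1-e^{-\eps^2|K|}$.\\
$\alpha,\capa$; $A$ & Contact weights and their sum; the typical value of $\capa(K)/|K|$.
\end{tabular}

\end{document}
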